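# A connected, countable dense homogeneous Polish space that is not locally connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitzpatrick and Zhou asked whether every connected, countable dense homogeneous Polish space is locally connected. We show that the answer is no. Our example is a one-dimensional connected Polish group with a complete invariant metric in which every bounded set is totally disconnected. It is countable dense homogeneous and strongly $n$-homogeneous for every $n$.

## 1. Introduction

A separable metrizable space $X$ is *countable dense homogeneous* (CDH) if for any countable dense sets $T,T'\subseteq X$ some homeomorphism of $X$ maps $T$ onto $T'$. It is *strongly $n$-homogeneous* if every bijection between two $n$-element subsets extends to a homeomorphism of $X$. We call a space *totally disconnected* if any two of its points are separated by a clopen set.

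We settle the following problem.

**Problem** (Fitzpatrick and Zhou [FZ]; see also [vM2] and the survey [HvM]). Is every connected Polish CDH space locally connected?

### Previous results

- Fitzpatrick [F] proved in 1972 that every connected, locally compact, metrizable CDH space is locally connected.
- Ungar [U] proved the related theorem that every $2$-homogeneous continuum is locally connected.
- The strongest result on the Problem known to us is due to van Mill [vM2]. A nonmeager connected CDH space is locally connected provided that some point has a nontrivial quasi-component in each of its open neighbourhoods. He deduced that every connected rimcompact CDH space is locally connected.

Two kinds of exotic Polish CDH spaces were known, and neither answers the Problem. The complete Erdős space is CDH [KOT], but it is totally disconnected. Van Mill [vM1] constructed a connected Polish CDH space that is not strongly locally homogeneous, but it is locally connected.

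### The new result

A group is *Boolean* if it is abelian and satisfies $x+x=0$.

**Theorem.** *There is a nontrivial Boolean group $X$ with a complete, separable, invariant metric such that:*

**(a)** *$X$ is connected and $\dim X=1$.*

**(b)** *Every bounded subset of $X$ is totally disconnected.*

**(c)** *If $T,T'\subseteq X$ are countable and dense, then every bijection from a finite subset of $T$ onto a finite subset of $T'$ extends to a homeomorphism $h$ of $X$ with $h(T)=T'$.*

By (c), $X$ is CDH and strongly $n$-homogeneous for all $n$. By (a) and (b), it is locally connected at no point and contains no nondegenerate continuum. So the Problem has a negative answer in ZFC, even for Polish groups and in the least possible dimension. Ungar's theorem does not extend to Polish spaces either. By the Menger–Nöbeling theorem, $X$ is homeomorphic to a $G_\delta$ subset of $\mathbb R^3$.

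### Method and credits

Our starting point is an idea in Dobrowolski's construction of a small, non-zero-dimensional Polish $G$-group [D]. He treats the complete Erdős space as the Boolean group of subsets of finite total weight of a countable weighted set. (An $\ell^2$ version of this group structure goes back to [DMS].) He obtains many symmetries by allowing infinitely many coordinate changes whose total weight is finite. Continuity then reduces to a tail estimate.

We apply this principle to the group $E$ of families of dyadic intervals of finite total length. The proof has three steps.

1. Clopen sets cannot separate two particular disjoint closed subsets of $E$ (Lemma 1). Nevertheless, maps built from summable changes give a Urysohn lemma with these two sets as endpoints (Lemma 2). So $E$ can serve as a totally disconnected substitute for an arc.
2. We build a group $A$ in which longer and longer copies of $E$ join $0$ to a dense set of points. It is connected, and its bounded sets are totally disconnected. A Runge-type approximation argument produces many continuous maps $A\to A$.
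3. Shears defined by these maps show that $X=A\times A$ is CDH.

Lemma 1 is a form of Erdős's argument [Er]. Lemma 3 is a version of the retraction theorem for almost zero-dimensional spaces in [DM]. The use of shears is modelled on Rosay and Rudin's treatment of countable dense subsets of $\mathbb C^n$ [RR]. We prove everything we need, apart from the Baire category theorem and basic facts of dimension theory stated in Section 7.

**Conventions.** All groups are Boolean, so sums and differences coincide. A *norm* is a nonnegative function with $\|x+y\|\le\|x\|+\|y\|$ that vanishes exactly at $0$. It defines the invariant metric $\|x+y\|$. We write $\mathbb N=\{1,2,\dots\}$.

## 2. Summable groups

Let $(Z_k,|\cdot|)$, $k\ge0$, be finite normed groups. The associated *summable group* is
$$Z=\Big\{z\in\prod_{k\ge0}Z_k:\ \|z\|:=\sum_k|z(k)|<\infty\Big\}.$$
It is complete and separable. Let $\pi_kz$ be obtained from $z$ by replacing all coordinates after the $k$th by $0$. Each $\pi_k$ is a locally constant homomorphism that does not increase norms, and $\pi_kz\to z$. In particular, $Z$ is totally disconnected, and
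$$\|\pi_kz+z_0\|\le\|z+z_0\|+\|\pi_kz_0+z_0\|.\tag{1}$$

The *weak topology* on $Z$ is the topology inherited from $\prod_k Z_k$. Topological terms without the word "weak" refer to the norm. The norm is weakly lower semicontinuous, so closed balls are weakly closed. We also have
$$z_i\to z\text{ weakly and }\|z_i\|\to\|z\|\quad\Longrightarrow\quad z_i\to z.\tag{2}$$
Indeed, once $\pi_kz_i=\pi_kz$, we have $\|z_i+z\|\le\|z_i\|+\|z\|-2\|\pi_kz\|$.

Let $M$ be the group of Lebesgue measurable subsets of $[0,1)$ modulo null sets, under symmetric difference. Lebesgue measure $|\cdot|$ is a complete norm on $M$. Put $\mathbf 1=[0,1)\in M$. Let $M_k$ be the finite subgroup generated by the half-open dyadic intervals of length $2^{-k}$.

**Definition.** $E$ is the summable group associated with $(M_k)_{k\ge0}$. We put
$$\sigma:E\to M,\quad \sigma y=\sum_k y(k),\qquad\qquad e=(\mathbf 1,0,0,\dots)\in E.$$

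The map $\sigma$ is a homomorphism with $|\sigma y|\le\|y\|$ and $\sigma e=\mathbf 1$.

**Lemma 1.** *Every clopen set $C\subseteq E$ containing $0$ contains a point $y$ with $\sigma y=\mathbf 1$.*

*Proof.* Put $s_{-1}=0$. Recursively, let $s_k$ be the largest $s\in[s_{k-1},1]\cap2^{-k}\mathbb Z$ such that
$$\big(y(0),\dots,y(k-1),[s_{k-1},s),0,0,\dots\big)\in C,$$
and put $y(k)=[s_{k-1},s_k)$. The value $s=s_{k-1}$ is always admissible, so this is well defined.

The resulting sequence $y$ has norm at most $1$, and $\pi_ky\in C$ for all $k$. Since $C$ is closed, $y\in C$. Choose $\delta>0$ such that $C$ contains the open $\delta$-ball about $y$. Choose $k$ with $\|\pi_ky+y\|+2^{-k}<\delta$.

If $s_k<1$, then $s_k+2^{-k}$ would have been admissible at step $k$. Hence $s_k=1$, and $\sigma y=\mathbf 1$. ∎

**Lemma 2.** *Let $F_0,F_1$ be disjoint closed subsets of a summable group $Z$. There is a continuous map $\xi:Z\to E$ with $\sigma\xi=0$ on $F_0$ and $\sigma\xi=\mathbf 1$ on $F_1$.*

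*Proof.* Choose a locally Lipschitz function $t:Z\to[0,1]$ with $t=i$ on $F_i$. If both sets are nonempty, take
$$t(z)=\frac{\operatorname{dist}(z,F_0)}{\operatorname{dist}(z,F_0)+\operatorname{dist}(z,F_1)}.$$
Otherwise take a constant. Put $t_{-1}=0$, and for $k\ge0$ put
$$t_k(z)=2^{-k}\lfloor2^kt(\pi_kz)\rfloor,\qquad \xi(z)(k)=[0,t_{k-1}(z))+[0,t_k(z))\in M_k.$$
Each coordinate of $\xi$ is locally constant, and $|\xi(z)(k)|=|t_k(z)-t_{k-1}(z)|$.

Fix $z_0\in Z$. Choose $L,\delta>0$ such that $t$ is $L$-Lipschitz on the open $2\delta$-ball about $z_0$. Choose $k_0$ with $\|\pi_{k_0}z_0+z_0\|<\delta$.

Suppose $\|z+z_0\|<\delta$. By (1), $\pi_kz$ lies in that ball for all $k\ge k_0$. Hence
$$|\xi(z)(k)|\le L|z(k)|+2^{1-k}\qquad(k>k_0).$$
For $m\ge k_0$ it follows that
$$\sum_{k>m}|\xi(z)(k)|\le L\|z+z_0\|+L\|\pi_mz_0+z_0\|+2^{1-m}.$$
Thus $\xi(z)\in E$. Since $\pi_m\xi$ is locally constant, we also get
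$$\limsup_{z\to z_0}\|\xi(z)+\xi(z_0)\|\le2L\|\pi_mz_0+z_0\|+2^{2-m}.$$
Letting $m\to\infty$ proves continuity at $z_0$.

Finally, the series defining $\sigma\xi(z)$ telescopes, and $t_k(z)\to t(z)$. So $\sigma\xi(z)=[0,t(z))$. ∎

**Lemma 3.** *Let $K$ be a nonempty weakly closed subset of a summable group $Z$. There is a continuous retraction $r:Z\to K$ that is locally constant on $Z\setminus K$.*

*Proof.* For each $p\notin K$ fix $\kappa(p)\in K$ with $\|\kappa(p)+p\|\le2\operatorname{dist}(p,K)$.

For $z\notin K$, let $k(z)$ be the least $k$ with $\pi_kz\notin\pi_k(K)$. It exists because $K$ is weakly closed. Put $p(z)=\pi_{k(z)}z$. Then $p(z)\notin K$, and the functions $k(\cdot)$ and $p(\cdot)$ are locally constant on the open set $Z\setminus K$. Define $r(z)=\kappa(p(z))$ for $z\notin K$, and $r(z)=z$ for $z\in K$.

Let $z_0\in K$, and let $z\to z_0$ with $z\notin K$. Then $k(z)\to\infty$, because each $\pi_k$ is locally constant. By (1), $p(z)\to z_0$. Therefore
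$$\|r(z)+z_0\|\le3\|p(z)+z_0\|\to0.$$
So $r$ is continuous. ∎

## 3. Bridges and approximation

**Definition.** A normed group $A$ *has bridges* if for every $a\in A$ and $\eta>0$ there is a continuous map $\beta:E\to A$ such that
$$\beta(0)=0\qquad\text{and}\qquad\|\beta(y)+a\|<\eta\ \text{ whenever }\sigma y=\mathbf 1.$$
We call $\beta$ an *$\eta$-bridge to $a$*.

Throughout this section, $A$ is a separable normed group that has bridges, and $Z$ is a summable group.

**Lemma 4.** *$A$ is connected.*

*Proof.* Let $C\subseteq A$ be clopen with $0\in C$, and let $\beta$ be an $\eta$-bridge to $a$. By Lemma 1 applied to $\beta^{-1}(C)$, the set $C$ contains a point within $\eta$ of $a$. As $a$ and $\eta$ are arbitrary, $C$ is dense. Hence $C=A$. ∎

**Lemma 5.** *Let $K\subseteq Z$ be weakly closed, let $F\subseteq Z$ be closed, and let $\eta>0$. Suppose that $h:K\to A$ is continuous and $\|h(z)\|<\eta$ for all $z\in K\cap F$. Then $h$ has a continuous extension $\bar h:Z\to A$ with $\|\bar h(z)\|<\eta$ for all $z\in F$.*

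*Proof.* If $K=\emptyset$, take $\bar h=0$. Otherwise let $r$ be given by Lemma 3, and put $u=h\circ r$. The closed set
$$F'=\{z\in F:\|u(z)\|\ge\eta\}$$
is disjoint from $K$. Lemma 2 gives a continuous $\xi_0:Z\to E$ with $\sigma\xi_0=0$ on $K$ and $\sigma\xi_0=\mathbf 1$ on $F'$. Put $\xi=\xi_0+\xi_0\circ r$. Then
$$\xi=0\ \text{ on }K,\qquad\sigma\xi=\mathbf 1\ \text{ on }F'.$$

Let $W_0$ be the open $\eta$-ball about $0$ in $A$, and let $\beta_0:E\to A$ be the zero map. Choose a dense sequence $(b_j)_{j\ge1}$ in $A$. For $j\ge1$, let $W_j$ be the open $\eta/2$-ball about $b_j$, and let $\beta_j$ be an $\eta/2$-bridge to $b_j$. Let $j(z)$ be the least $j\ge0$ with $u(z)\in W_j$, and define
$$\bar h(z)=u(z)+\beta_{j(z)}(\xi(z)).$$
This map extends $h$.

*Continuity.* On the open set $Z\setminus K$, both $u$ and $j(\cdot)$ are locally constant, so $\bar h$ is continuous there. Let $z_0\in K$ and $j_0=j(z_0)$. On the neighbourhood $u^{-1}(W_{j_0})$ of $z_0$ we have $j(z)\le j_0$, and hence
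$$\|\bar h(z)+u(z)\|\le\max_{j\le j_0}\|\beta_j(\xi(z))\|.$$
The right side tends to $0$ as $z\to z_0$. So $\bar h$ is continuous at $z_0$.

*The bound.* Let $z\in F$. If $\|u(z)\|<\eta$, then $j(z)=0$ and $\bar h(z)=u(z)$. Otherwise $z\in F'$ and $j=j(z)\ge1$, so
$$\|\bar h(z)\|\le\|u(z)+b_j\|+\|b_j+\beta_j(\xi(z))\|<\eta.\qquad∎$$

**Proposition 6 (approximation).** *Let $F\subseteq O\subseteq Z$, with $F$ closed and $O$ open. Let $S\subseteq O$ be finite, let $f:O\to A$ be continuous, and let $\eta>0$. There is a continuous $g:Z\to A$ such that $g=f$ on $S$ and $\|g(z)+f(z)\|<\eta$ for all $z\in F$.*

*Proof.* By the Lindelöf property, there are closed balls $C_1,C_2,\dots$ whose interiors cover $Z$, each contained in $O$ or disjoint from $F$. Define $\varphi_i:C_i\to A$ to be $f|_{C_i}$ if $C_i\subseteq O$, and $0$ otherwise. In both cases $\varphi_i$ is continuous and equals $f$ on $C_i\cap F$.

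The sets $K_i=S\cup C_1\cup\dots\cup C_i$, $i\ge0$, are weakly closed. We construct continuous maps $g_i:K_i\to A$, each extending the previous one, such that
$$\|g_i(z)+f(z)\|<\eta\qquad(z\in K_i\cap F).$$

Start with $g_0=f|_S$. Given $g_{i-1}$, apply Lemma 5 to the weakly closed set $K=K_{i-1}\cap C_i$, the closed set $F$, and the map $h=g_{i-1}+\varphi_i$ on $K$. Put
$$g_i=g_{i-1}\ \text{ on }K_{i-1},\qquad g_i=\bar h+\varphi_i\ \text{ on }C_i.$$
The two formulas agree on the intersection of these closed sets. So $g_i$ is continuous, and it satisfies the required bound.

The map $g=\bigcup_i g_i$ is continuous because the interiors of the sets $K_i$ cover $Z$. ∎

## 4. The group $A$

For $n\ge1$ define a norm on $E$ by
$$\nu_n(y)=n|\sigma y|+\min\{1/n,\|y\|\}.$$
Since $\min\{1/n,\|y\|\}\le\nu_n(y)\le(n+1)\|y\|$, this norm is complete and induces the topology of $E$. In it, the fibres of $\sigma$ have diameter at most $1/n$, whereas $\nu_n(e)\ge n$.

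Let $P$ be the $c_0$-sum of these normed groups:
$$P=\{x=(x_n)\in E^{\mathbb N}:\nu_n(x_n)\to0\},\qquad\|x\|=\max_n\nu_n(x_n).$$
It is complete and separable. We use the following notation.

- $\iota_n:E\to P$ is the inclusion of the $n$th coordinate.
- $P_n=\{x\in P:x_m=0\text{ for all }m>n\}$. Thus $P_0=\{0\}$, and $P_n\cong E^n$ as topological groups.
- $x|n\in P_n$ is the truncation of $x$ to its first $n$ coordinates. Note that $x|n\to x$.

Fix a countable set $Q\subseteq\bigcup_nP_n$ that is dense in $P$. Choose $c_n\in P_{n-1}$, $n\ge1$, so that every element of $Q$ occurs infinitely often among the $c_n$. To do so, list $Q$ with infinite repetitions and replace the $n$th term by $0$ whenever it is not in $P_{n-1}$. Put
$$w_n=\iota_n(e)+c_n,\qquad D_n=\langle w_1,\dots,w_n\rangle\subseteq P_n,\qquad D=\bigcup_nD_n,$$
with $D_0=\{0\}$.

Every element of $w_m+D_{m-1}$ has $m$th coordinate $e$. Consequently $D_n$ has $2^n$ elements, and for every $n\ge0$:
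$$\text{each element of }D\setminus D_n\text{ has }m\text{th coordinate }e\text{ for some }m>n.\tag{3}$$
In particular, nonzero elements of $D$ have norm at least $1$. So $D$ is closed and discrete.

**Definition.** Let $A=P/D$, with quotient map $q:P\to A$ and norm $\|q(x)\|=\inf_{d\in D}\|x+d\|$. Let $X=A\times A$, with the maximum norm.

As a quotient of a complete separable normed group by a closed subgroup, $A$ is complete and separable. The map $q$ is continuous and open, and it is injective on open balls of radius $1/2$. Hence it is a local homeomorphism. In particular, $A$ has no isolated points.

**Proposition 7.** *$A$ has bridges. Hence $A$ and $X$ are connected.*

*Proof.* Given $a\in A$ and $\eta>0$, choose $n$ with $\|q(c_n)+a\|<\eta/2$ and $1/n<\eta/2$. Put $\beta=q\circ\iota_n$. This is a continuous homomorphism with $\beta(e)=q(c_n)$.

If $\sigma y=\mathbf 1$, then $\sigma(y+e)=0$, and so
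$$\|\beta(y)+q(c_n)\|=\|\beta(y+e)\|\le\nu_n(y+e)\le1/n.$$
Thus $\beta$ is an $\eta$-bridge to $a$. Connectedness follows from Lemma 4. ∎

### Local projections onto summable groups

For $n\ge1$, let $A_n=P_n/D_n$ with the quotient topology, and let $q_n:P_n\to A_n$ be the quotient map. This map is open. It is also closed, because $D_n$ is finite.

**Lemma 8.** *$A_n$ is topologically isomorphic to a summable group.*

*Proof.* The subgroup $E^\circ=\{y\in E:y(0)=0\}$ is open, has index $2$ in $E$, and does not contain $e$. Hence $(E^\circ)^n$ is an open subgroup of $P_n$ of index $2^n$. By (3), it meets $D_n$ only in $0$.

Since $D_n$ has $2^n$ elements, $q_n$ restricts to a topological isomorphism $(E^\circ)^n\to A_n$. With the sum norm, $(E^\circ)^n$ is the summable group associated with $\{0\},M_1^n,M_2^n,\dots$. ∎

Put
$$U_n=\{x\in P:|\sigma x_m|<1/4\text{ for all }m>n\},\qquad V_n=q(U_n).$$
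For $x\in P$ the maximum $\max_{m>n}|\sigma x_m|$ is attained, and it is a $1$-Lipschitz function of $x$. So $U_n$ and $V_n$ are open. Both sequences of sets are increasing. Since $m|\sigma x_m|\le\|x\|$, we have
$$\{x\in P:\|x\|<n/4\}\subseteq U_n,\qquad\{a\in A:\|a\|<n/4\}\subseteq V_n.\tag{4}$$

For $n\ge2$ also put
$$O_n=q_n\big(\{x\in P_n:|\sigma x_n|<1/2\}\big),\qquad F_n=q_n\big(\{x\in P_n:|\sigma x_n|\le1/4\}\big).$$
Then $F_n\subseteq O_n\subseteq A_n$, with $F_n$ closed and $O_n$ open.

**Lemma 9.** *The formulas*
$$\rho_n(q(x))=q_n(x|n)\qquad(n\ge1,\ x\in U_n),$$
$$\theta_n(q_n(x))=q_{n-1}\big(x|(n-1)\big)\qquad(n\ge2,\ x\in P_n,\ |\sigma x_n|<1/2)$$
*define continuous maps $\rho_n:V_n\to A_n$ and $\theta_n:O_n\to A_{n-1}$. Moreover:*

**(i)** *For $n\ge2$, we have $\rho_n(V_{n-1})\subseteq F_n$ and $\theta_n\circ\rho_n=\rho_{n-1}$ on $V_{n-1}$.*

**(ii)** *If $a,a'\in A$ are distinct, then $\rho_n(a)\ne\rho_n(a')$ for all sufficiently large $n$.*

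*Proof.* Suppose $x,x'\in U_n$ and $x+x'\in D$. For $m>n$ we have $|\sigma(x_m+x'_m)|<1$, so $x_m+x'_m\ne e$. By (3), $x+x'\in D_n$. Thus $x|n+x'|n=x+x'\in D_n$, and $\rho_n$ is well defined.

Similarly, suppose $x,x'\in P_n$, $x+x'\in D_n$ and $|\sigma x_n|,|\sigma x'_n|<1/2$. Then $x_n+x'_n\ne e$, so $x+x'\in D_{n-1}$. Hence $\theta_n$ is well defined.

Both maps are continuous because truncation is continuous and $q,q_n$ are open. Statement (i) follows directly from the formulas.

For (ii), write $a=q(x)$ and $a'=q(x')$. By (4), $x,x'\in U_n$ for all large $n$. If $\rho_n(a)=\rho_n(a')$ for infinitely many $n$, then $(x+x')|n\in D$ for infinitely many $n$. Since $D$ is closed, $x+x'\in D$, and so $a=a'$. ∎

**Proof of Theorem (b).** Let $a,a'\in V_n$ be distinct. By Lemma 9(ii), some $\rho_m$ with $m\ge n$ separates them. This map is continuous on $V_n$, and its target $A_m$ is totally disconnected by Lemma 8. Hence $V_n$ is totally disconnected, and so is $V_n\times V_n$. By (4), every bounded subset of $X$ lies in some $V_n\times V_n$. ∎

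## 5. Continuous self-maps of $A$

**Proposition 10 (interpolation).** *Let $S\subseteq A$ be finite and nonempty, let $\varphi:S\to A$ be any function, and let $R,\eta>0$. There is a continuous $f:A\to A$ extending $\varphi$ such that*
$$\|f(a)\|\le\max_{s\in S}\|\varphi(s)\|+\eta\qquad\text{whenever }\|a\|\le R.$$

*Proof.* By (4) and Lemma 9(ii), choose $N\ge1$ such that $V_N$ contains $S$ and the closed $R$-ball about $0$, and $\rho_N$ is injective on $S$.

Since $A_N$ is totally disconnected, it has a finite clopen partition in which each piece contains exactly one point of $\rho_N(S)$. So there is a locally constant map $f_N:A_N\to\varphi(S)$ with $f_N\circ\rho_N=\varphi$ on $S$.

Let $n>N$, and suppose a continuous $f_{n-1}:A_{n-1}\to A$ has been defined. By Proposition 7 and Lemma 8, we may apply Proposition 6 in $A_n$. Apply it to the map $f_{n-1}\circ\theta_n:O_n\to A$, the closed set $F_n$, and the finite set $\rho_n(S)\subseteq F_n$. We obtain a continuous $f_n:A_n\to A$ that agrees with $f_{n-1}\circ\theta_n$ on $\rho_n(S)$ and is within $2^{-n}\eta$ of it on $F_n$.

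By Lemma 9(i) and induction, $f_n\circ\rho_n=\varphi$ on $S$, and
$$\|f_n(\rho_n(a))+f_{n-1}(\rho_{n-1}(a))\|<2^{-n}\eta\qquad(a\in V_{n-1}).$$

Since $A$ is complete, for every $m\ge N$ the continuous maps $f_n\circ\rho_n$, $n\ge m$, converge uniformly on $V_m$. The open sets $V_m$ cover $A$. Hence
$$f(a)=\lim_nf_n(\rho_n(a))$$
defines a continuous map $A\to A$. It extends $\varphi$. On $V_N$ it is within $\eta$ of $f_N\circ\rho_N$, whose values lie in $\varphi(S)$. ∎

Let $\mathcal C$ be the group of all continuous maps $A\to A$ under pointwise addition, with the norm
$$[f]=\sum_{k\ge1}2^{-k}\min\Big\{1,\ \sup_{\|a\|\le k}\|f(a)\|\Big\}.$$
Convergence in this norm is uniform convergence on bounded sets. So $\mathcal C$ is complete, and evaluation at any point of $A$ is continuous.

**Corollary 11.** *Let $S\subseteq A$ be finite, let $s\in A\setminus S$, and let $b\in A$ satisfy $\|b\|<\varepsilon$. There is $u\in\mathcal C$ with $u=0$ on $S$, $u(s)=b$, and $[u]<\varepsilon$.*

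*Proof.* Choose $R\in\mathbb N$ and $\eta>0$ with $\|b\|+\eta+2^{-R}<\varepsilon$. Apply Proposition 10 to the prescribed values on $S\cup\{s\}$. ∎

## 6. Countable dense homogeneity

For $f,g\in\mathcal C$, define the *shears*
$$\Phi_f(x,y)=(x,\,y+f(x)),\qquad\Psi_g(x,y)=(x+g(y),\,y).$$
They are continuous involutions of $X=A\times A$, hence homeomorphisms.

**Lemma 12.** *For every countable $T\subseteq X$ there is a homeomorphism $h$ of $X$ such that the first projection is injective on $h(T)$. The same holds for the second projection.*

*Proof.* For distinct points $(x,y),(x',y')\in T$, consider the open set
$$G=\{g\in\mathcal C:\ x+g(y)\ne x'+g(y')\}.$$
If $y=y'$, then $G=\mathcal C$.

Suppose $y\ne y'$ and $g\notin G$. Since $A$ has arbitrarily small nonzero elements, Corollary 11 gives arbitrarily small $u\in\mathcal C$ with $u(y')=0$ and $u(y)\ne0$. Then $g+u\in G$. So $G$ is dense.

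By the Baire category theorem, some $g$ belongs to all these countably many sets $G$. Take $h=\Psi_g$. The second assertion follows by symmetry. ∎

**Proof of Theorem (c).** Let $T,T'$ be countable dense sets, and let $\tau_0$ be the given finite bijection. Apply the homeomorphisms from Lemma 12 to $T$ and $T'$ separately, and transport $\tau_0$ accordingly. We may thus assume that the first projection is injective on $T$ and the second projection is injective on $T'$.

Call $(\tau,f,g)$ a *condition* if $\tau$ is a finite partial injection from $T$ to $T'$, the maps $f,g$ belong to $\mathcal C$, and
$$\Phi_f(p)=\Psi_g(\tau(p))\qquad\text{for all }p\in\operatorname{dom}\tau.$$
For $p=(x,y)$ and $\tau(p)=(x',y')$, this equation says
$$f(x)=y+y',\qquad g(y')=x+x'.\tag{5}$$
By the injectivity of the projections and Proposition 10, there is a condition $(\tau_0,f_0,g_0)$.

*Claim.* Let $(\tau,f,g)$ be a condition and $\varepsilon>0$. Any prescribed point of $T$ can be put into the domain, or any prescribed point of $T'$ into the range, by passing to a condition $(\tilde\tau,f+u,g+v)$ with $\tilde\tau\supseteq\tau$ and $[u],[v]<\varepsilon$.

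To prove the claim, we may assume that the prescribed point has not yet been used. Since $X$ has no isolated points, both
$$\Phi_f(T\setminus\operatorname{dom}\tau)\qquad\text{and}\qquad\Psi_g(T'\setminus\operatorname{ran}\tau)$$
are dense in $X$. So we can find $p=(x,y)\in T\setminus\operatorname{dom}\tau$ and $p'=(x',y')\in T'\setminus\operatorname{ran}\tau$, one of them the prescribed point, with $\|\Phi_f(p)+\Psi_g(p')\|<\varepsilon$. This means that
$$b=y+y'+f(x)\qquad\text{and}\qquad b'=x+x'+g(y')$$
both have norm less than $\varepsilon$.

The element $x$ is not the first coordinate of a point of $\operatorname{dom}\tau$. By Corollary 11, there is $u$ with $[u]<\varepsilon$ that vanishes at all these first coordinates and satisfies $u(x)=b$. Likewise, there is $v$ with $[v]<\varepsilon$ that vanishes at the second coordinates of the points of $\operatorname{ran}\tau$ and satisfies $v(y')=b'$. By (5),
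$$\big(\tau\cup\{(p,p')\},\ f+u,\ g+v\big)$$
is a condition. This proves the claim.

Enumerate $T$ and $T'$ and apply the claim to their points alternately, with $\varepsilon=2^{-i}$ at step $i$. We obtain conditions $(\tau_i,f_i,g_i)$ such that $\tau=\bigcup_i\tau_i$ is a bijection $T\to T'$. The sequences $(f_i)$ and $(g_i)$ are Cauchy, so they converge to some $f,g\in\mathcal C$.

For each pair in $\tau$, the equations (5) hold for $f_i,g_i$ for all large $i$. Hence they hold for $f,g$. Therefore the homeomorphism $h=\Psi_g\circ\Phi_f$ agrees with $\tau$ on $T$. It extends $\tau_0$ and maps $T$ onto $T'$. ∎

## 7. The dimension of $X$

We use the following standard facts about separable metrizable spaces [En, Chapter 1].

- The dimensions $\operatorname{ind}$ and $\dim$ coincide.
- A space has dimension at most $1$ if and only if it is the union of two subspaces of dimension at most $0$.
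- In a zero-dimensional space, any two disjoint closed sets are separated by a clopen set.

**Lemma 13.** *With the product topology, $\dim E^{\mathbb N}\le1$.*

*Proof.* The product topology is induced by the norm
$$\omega(x)=\sum_n2^{-n}\frac{\|x_n\|}{1+\|x_n\|}.$$
It suffices to show that each sphere $\{x:\omega(x)=r\}$ has dimension at most $0$.

Let $x^i$ and $x$ lie on this sphere, and suppose $x^i_n\to x_n$ weakly for every $n$. Fix $n$. Both the $n$th summand of $\omega$ and the sum of the other summands are lower semicontinuous for the product of the weak topologies. Their total is constant on the sphere, so both are continuous there. Hence $\|x^i_n\|\to\|x_n\|$, and (2) gives $x^i_n\to x_n$.

Thus, on the sphere, the product topology equals the product of the weak topologies. The latter has a base of clopen sets. ∎

**Lemma 14.** *Let $\lambda_1,\lambda_2,\dots$ be norms inducing the topology of $E$. Give*
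$$P'=\{x\in E^{\mathbb N}:\lambda_n(x_n)\to0\}$$
*the norm $\max_n\lambda_n(x_n)$. Then $\dim P'\le1$.*

*Proof.* The space $P'$ is separable, and its topology is finer than the product topology. By Lemma 13, $E^{\mathbb N}$ is the union of two sets of dimension at most $0$ in the product topology. Let $Y$ be either of them. It suffices to show that $P'\cap Y$ has a base of clopen sets in the norm topology.

Fix $x\in P'\cap Y$ and $\varepsilon>0$. For each $n$, choose a set $G_n$, clopen in $Y$ for the product topology, such that
$$\{z\in Y:\lambda_n(z_n+x_n)\le\varepsilon/2\}\subseteq G_n\subseteq\{z\in Y:\lambda_n(z_n+x_n)<\varepsilon\}.$$
The set $G=P'\cap\bigcap_nG_n$ is closed in $P'\cap Y$, contains $x$, and lies in the $\varepsilon$-ball about $x$.

To see that $G$ is open in $P'\cap Y$, let $z\in G$. Choose $N$ with $\lambda_n(z_n+x_n)<\varepsilon/4$ for all $n>N$. Every point of $P'\cap Y$ within $\varepsilon/4$ of $z$ belongs to $G_n$ for all $n>N$. Membership in $G_1,\dots,G_N$ imposes only finitely many further open conditions. So $G$ is a neighbourhood of $z$ in $P'\cap Y$. ∎

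**Proof of Theorem (a).** By Proposition 7, $X$ is connected. It has more than one point, so $\dim X\ge1$.

The group $P\times P$ has the form considered in Lemma 14, with the norms $\nu_1,\nu_1,\nu_2,\nu_2,\dots$. The map $q\times q:P\times P\to X$ is a surjective local homeomorphism. Hence $\dim X=\operatorname{ind}X\le1$. This completes the proof of the Theorem. ∎

## References

[D] J. Dobrowolski, *New examples of small Polish structures*, arXiv:1206.5373.

[DM] J. J. Dijkstra and J. van Mill, *Erdős space and homeomorphism groups of manifolds*, Mem. Amer. Math. Soc. 208 (2010), no. 979.

[DMS] J. J. Dijkstra, J. van Mill and J. Steprāns, *Complete Erdős space is unstable*, Math. Proc. Cambridge Philos. Soc. 137 (2004), 465–473.

[En] R. Engelking, *Dimension Theory*, PWN, Warszawa, 1978.

[Er] P. Erdős, *The dimension of the rational points in Hilbert space*, Ann. of Math. 41 (1940), 734–736.

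[F] B. Fitzpatrick Jr., *A note on countable dense homogeneity*, Fund. Math. 75 (1972), 33–34.

[FZ] B. Fitzpatrick Jr. and H.-X. Zhou, *Countable dense homogeneity and the Baire property*, Topology Appl. 43 (1992), 1–14.

[HvM] M. Hrušák and J. van Mill, *Open problems on countable dense homogeneity*, Topology Appl. 241 (2018), 185–196.

[KOT] K. Kawamura, L. G. Oversteegen and E. D. Tymchatyn, *On homogeneous totally disconnected 1-dimensional spaces*, Fund. Math. 150 (1996), 97–112.

[vM1] J. van Mill, *On countable dense and strong local homogeneity*, Bull. Pol. Acad. Sci. Math. 53 (2005), 401–408.

[vM2] J. van Mill, *Countable dense homogeneous rimcompact spaces and local connectivity*, Filomat 29 (2015), 179–182.

[RR] J.-P. Rosay and W. Rudin, *Holomorphic maps from $\mathbb C^n$ to $\mathbb C^n$*, Trans. Amer. Math. Soc. 310 (1988), 47–86.

[U] G. S. Ungar, *On all kinds of homogeneous spaces*, Trans. Amer. Math. Soc. 212 (1975), 393–400.
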